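# Homomorphisms between Verma supermodules of type I: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Mazorchuk characterized the integral weights $\lambda$ of a classical Lie superalgebra of type I for which every homomorphism from a Verma supermodule to $\Delta(\lambda)$ comes from the even part. We determine all homomorphisms between Verma supermodules over $\mathfrak{gl}(m|n)$, $\mathfrak{osp}(2|2n)$ and $\mathfrak{pe}(n)$, for the distinguished Borel subalgebra and arbitrary complex weights. Every Hom space has dimension at most one. We give an explicit non-vanishing criterion, compute the rank of every image, and decide when a composite vanishes. This answers a question of Musson positively for these algebras. We also show that the answer is negative in general, already for $\mathfrak{osp}(4|4)$ with its distinguished Borel subalgebra.

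## 1. Introduction

### 1.1. Setting

We work over $\mathbb C$. Except in Section 7, $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$ is a finite-dimensional classical Lie superalgebra of type I. Thus the even part $\mathfrak g_0$ is reductive, and $\mathfrak g_{\pm1}$ are semisimple $\mathfrak g_0$-modules. Fix a triangular decomposition $\mathfrak g_0=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n$ and put
$$\mathfrak b_0=\mathfrak h\oplus\mathfrak n,\qquad \mathfrak b=\mathfrak b_0\oplus\mathfrak g_1,\qquad \Lambda=\Lambda\mathfrak g_{-1},\qquad D=\dim\mathfrak g_{-1}.$$
Let $\rho_0,\rho_1$ be the half-sums of the even and odd positive roots, and let $\rho=\rho_0-\rho_1$.

Let $M(\lambda)$ be the Verma module of $\mathfrak g_0$, and let $K=\operatorname{Ind}_{\mathfrak g_0+\mathfrak g_1}^{\mathfrak g}$ be the Kac functor. The Verma supermodule is $\Delta(\lambda)=K(M(\lambda))=\Lambda\otimes M(\lambda)$, with generator $v_\lambda$ and simple quotient $L(\lambda)$. It is free of rank $2^D$ over $U(\mathfrak n^-)$.

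We ignore parity shifts. Then $\operatorname{Hom}(\Delta(\mu),\Delta(\lambda))$ is the space of *singular vectors* of weight $\mu$ in $\Delta(\lambda)$, that is, vectors killed by $\mathfrak n+\mathfrak g_1$. It is the direct sum of the spaces $\operatorname{Hom}^k$ of singular vectors lying in $\Lambda^k\otimes M(\lambda)$. We call $k$ the *degree*. The maps of degree $0$ are exactly those produced by $K$.

Write $\mu\uparrow\lambda$ if $\mu$ is obtained from $\lambda$ by a possibly empty sequence of steps $\nu\mapsto s_\gamma(\nu+\rho_0)-\rho_0$, where $\gamma$ is an even positive root with $\langle\nu+\rho_0,\gamma^\vee\rangle\in\mathbb Z_{>0}$. By the theorems of Verma and Bernstein–Gelfand–Gelfand [Hu, Ch. 4–5], $\operatorname{Hom}(M(\mu),M(\lambda))$ is $\mathbb C$ if $\mu\uparrow\lambda$ and is $0$ otherwise, and its non-zero elements are injective.

Write $\lambda\sim\lambda'$ if the two weights lie in one dot-orbit of their integral Weyl group. The class of $\lambda$ contains weights $\underline\lambda,\overline\lambda$ with $\underline\lambda\uparrow\lambda'\uparrow\overline\lambda$ for all $\lambda'\sim\lambda$, and $M(\underline\lambda)$ is simple.

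### 1.2. Previous results

The main theorem of Chen and Mazorchuk [CM, Theorem 2] assumes that $\lambda$ is integral and that $\mathfrak g_0$ contains a grading element. It states that the following are equivalent:

1. $\Delta(\underline\lambda)$ is simple.
2. Every non-zero homomorphism from a Verma supermodule to $\Delta(\lambda)$ is injective.
3. Every homomorphism from a Verma supermodule to $\Delta(\lambda)$ has degree $0$.

This determines the Hom spaces for integral weights of $\mathfrak{pe}(n)$. For $\mathfrak{gl}(m|n)$ and $\mathfrak{osp}(2|2n)$ it determines them only when $\lambda$ is typical.

For basic classical Lie superalgebras, Musson [M2, §1], [M3, §2] asked whether
$$\dim\operatorname{Hom}(\Delta(\mu),\Delta(\lambda))\le 1\tag{$*$}$$
always holds. For the basic algebras in our setting he proved $(*)$ in degree $0$ [M1, §9.3] and in degree $1$ [M2, Theorem A]. The singular vectors attached to a single root, given by Šapovalov elements, are studied in [M1–M4] and [LLW]. In [M3], Musson also proves that an isotropic Šapovalov element squares to zero, and studies products of such elements for orthogonal roots. To my knowledge, neither $(*)$ in higher degree nor a general non-vanishing criterion was known. Hirota [Hi, §1] describes a classification of all homomorphisms between Verma supermodules as still far from complete.

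### 1.3. New results

For $\mathfrak{gl}(m|n)$ the odd positive roots are $\varepsilon_i-\delta_j$. For $\mathfrak{osp}(2|2n)$ they are $\varepsilon_1\pm\delta_j$. In both cases the $\varepsilon_i,\delta_j$ form an orthogonal basis of $\mathfrak h^*$ with $(\varepsilon_i,\varepsilon_i)=1=-(\delta_j,\delta_j)$.

An *orthogonal set* is a possibly empty set $S$ of pairwise orthogonal odd positive roots. Put
$$\Sigma S=\sum_{\alpha\in S}\alpha,\qquad H_S=\{\lambda\in\mathfrak h^*:(\lambda+\rho,\alpha)=0\text{ for all }\alpha\in S\}.$$
For $\mathfrak{gl}(m|n)$, orthogonality means that no $\varepsilon_i$ and no $\delta_j$ is used twice. For $\mathfrak{osp}(2|2n)$, it means $|S|\le1$.

**Theorem A.** *Let $\mathfrak g$ be $\mathfrak{gl}(m|n)$ or $\mathfrak{osp}(2|2n)$, and let $\lambda,\mu\in\mathfrak h^*$ be arbitrary.*

1. *$\dim\operatorname{Hom}(\Delta(\mu),\Delta(\lambda))\le1$.*
2. *This space is non-zero if and only if there is an orthogonal set $S$ with $\lambda\in H_S$ and $\mu\uparrow\lambda-\Sigma S$.*
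3. *In that case a non-zero homomorphism has degree $|S|$, and its image has rank $2^{D-|S|}$ over $U(\mathfrak n^-)$.*

*For $\mathfrak g=\mathfrak{pe}(n)$ and arbitrary $\lambda,\mu$, the Hom space is $\mathbb C$ if $\mu\uparrow\lambda$ and is $0$ otherwise.*

For $\mathfrak{gl}(m|n)$, encode $\lambda$ as $(a_1,\dots,a_m\,|\,b_1,\dots,b_n)$, where $a_i=(\lambda+\rho,\varepsilon_i)$ and $b_j=(\lambda+\rho,\delta_j)$. The criterion says that $\mu$ arises from $\lambda$ in two stages:

- Choose disjoint pairs of equal entries $a_i=b_j$, and lower all chosen entries by $1$.
- Perform a sequence of swaps, each of the form $a_i\leftrightarrow a_j$ with $i<j$ and $a_i-a_j\in\mathbb Z_{>0}$, or $b_i\leftrightarrow b_j$ with $i<j$ and $b_j-b_i\in\mathbb Z_{>0}$.

For $\alpha=\varepsilon_i-\delta_j$ put $c_\alpha(\lambda)=a_i(\lambda)$. The *content* of a non-zero map $f:\Delta(\mu)\to\Delta(\lambda)$ is the multiset $C(f)=\{c_\alpha(\lambda):\alpha\in S\}$. It does not depend on the choice of $S$, because in the group ring of $\mathbb C$ we have
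$$\sum_i x^{a_i(\lambda)}-\sum_i x^{a_i(\mu)}=(1-x^{-1})\sum_{c\in C(f)}x^c .$$

**Theorem B.** *Let $\Delta(\nu)\xrightarrow{g}\Delta(\mu)\xrightarrow{f}\Delta(\lambda)$ be non-zero homomorphisms. For $\mathfrak{gl}(m|n)$, we have $fg=0$ if and only if $c-1\in C(g)$ for some $c\in C(f)$. For $\mathfrak{osp}(2|2n)$, we have $fg=0$ if and only if both maps have degree $1$.*

For example, for $\mathfrak{gl}(2|2)$ the composite
$$\Delta(0,-1\,|\,{-1},0)\to\Delta(0,0\,|\,0,0)\to\Delta(1,0\,|\,0,1)$$
vanishes, although the Hom space between its ends is non-zero. On the other hand, subtracting the roots of $S$ in order of increasing $\operatorname{Re}c_\alpha$ always gives a non-zero composite. So every non-zero homomorphism is, up to a scalar, a composite of maps attached to single roots.

The next theorem holds for every $\mathfrak g$ of type I. Let $e\in\mathfrak n$ be the sum of the simple root vectors of $\mathfrak g_0$, and let $\mathfrak n^e$ be its centralizer in $\mathfrak n$. Fix a non-degenerate invariant symmetric form $\langle\,,\rangle$ on $\mathfrak g_0$, and put
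$$R=\{\xi\in\mathfrak g_{-1}:\langle e,[\mathfrak g_1,\xi]\rangle=0\},\qquad I_k=\{\omega\in\Lambda^kR:\mathfrak n^e\omega=0\}.$$

**Theorem C.** *For every classical $\mathfrak g$ of type I and all $\lambda,\mu,k$,*
$$\dim\operatorname{Hom}^k(\Delta(\mu),\Delta(\lambda))\le\dim I_k .$$
*Moreover, conditions (1)–(3) of §1.2 are equivalent without assuming integrality or a grading element.*

Finally, Theorem A(1) extends neither to type II nor to arbitrary Borel subalgebras.

**Theorem D.** *The bound $(*)$ fails for $\mathfrak{osp}(4|4)$ with its distinguished Borel subalgebra. For every $r\ge1$, there is a Borel subalgebra of $\mathfrak{gl}(4r|r)$ for which some Hom space between Verma supermodules has dimension at least $2^r$.*

The method is to evaluate the leading term of a singular vector at the principal nilpotent element $e$. It was suggested by the work of Brundan and Goodwin [BG], whose principal $W$-algebra has Verma modules of dimension $2^{\min(m,n)}=\dim\Lambda R$. We do not use $W$-algebras. The existence half of Theorem A(2) is close to the constructions in [M3]; we give a short independent proof.

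## 2. Rank

The algebra $A=U(\mathfrak n^-)$ is a Noetherian domain. Let $Q$ be its skew field of fractions, and put $\operatorname{rk}X=\dim_Q(Q\otimes_AX)$. Rank is additive on exact sequences. Verma supermodules are free of finite rank over $A$, so their non-zero submodules have positive rank. This gives two facts.

**(R1)** A homomorphism between Verma supermodules is injective if and only if its image has full rank.

**(R2)** If $X'\subseteq X$ have the same finite rank, then any homomorphism from $X$ to a Verma supermodule that vanishes on $X'$ is zero.

*Proof of the second assertion of Theorem C.* Embed $\Delta(\underline\lambda)$ in $\Delta(\lambda)$ by the Kac functor.

(1)⇒(2). The submodule $\Delta(\underline\lambda)$ has full rank, so it meets every non-zero submodule. Being simple, it lies in every non-zero submodule. Now apply (R1).

(2)⇒(3). A map of positive degree kills $\Lambda^D\otimes M(\mu)$.

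(3)⇒(1). A non-zero submodule of $\Delta(\underline\lambda)$ contains a non-zero singular vector. By (3), this vector lies in the simple $\mathfrak g_0$-module $M(\underline\lambda)$. It therefore generates $\Delta(\underline\lambda)$. ∎

## 3. Leading terms of singular vectors

Since $\mathfrak b_0^\perp=\mathfrak n$, the form identifies $\operatorname{Sym}(\mathfrak n^-)=\operatorname{Sym}(\mathfrak g_0/\mathfrak b_0)$ with $\mathbb C[\mathfrak n]$. Using symmetrization, we identify each $\Delta(\lambda)$ as a vector space with
$$U(\mathfrak g_{-1}\oplus\mathfrak n^-)=\Lambda\otimes A\cong\Lambda\otimes\mathbb C[\mathfrak n],$$
the space of polynomial maps $\mathfrak n\to\Lambda$. We call the polynomial degree the *order*. The *leading term* of a non-zero vector is its non-zero component of highest order.

For a polynomial map $\sigma$ and $p\in\mathfrak n$, define
$$(x^\sharp\sigma)(p)=x\cdot\sigma(p)-d\sigma_p([x,p])\quad(x\in\mathfrak n),\qquad (y^\sharp\sigma)(p)=\iota_{y,p}\,\sigma(p)\quad(y\in\mathfrak g_1).$$
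Here $\iota_{y,p}$ is contraction with the linear form $\xi\mapsto\langle p,[y,\xi]\rangle$ on $\mathfrak g_{-1}$.

**Lemma 3.1.** *Let $x\in\mathfrak n$ and $\epsilon=0$, or let $x\in\mathfrak g_1$ and $\epsilon=1$. Then $x$ acts on $\Delta(\lambda)$ as*
$$x^\sharp+\sum_{r\ge1}x_r(\lambda).$$
*The operator $x^\sharp$ changes the order by $\epsilon$. The operator $x_r(\lambda)$ changes it by $\epsilon-r$ and is polynomial in $\lambda$ of degree at most $r$.*

*Proof.* Write $U_j$ for the PBW filtration, and let $u\in U_j(\mathfrak g_0)$. By the PBW theorem, the component of $uv_\lambda$ of order $i$ is polynomial in $\lambda$ of degree at most $j-i$. For $i=j$ it is the image of the symbol of $u$ in $\operatorname{Sym}^j(\mathfrak g_0/\mathfrak b_0)$.

Now let $u\in U_j(\mathfrak n^-)$ and $\xi=\xi_1\cdots\xi_k\in\Lambda^k$. For $x\in\mathfrak n$,
$$x(\xi\otimes uv_\lambda)=(x\cdot\xi)\otimes uv_\lambda+\xi\otimes[x,u]v_\lambda,\qquad [x,u]\in U_j(\mathfrak g_0).$$
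For $y\in\mathfrak g_1$,
$$y(\xi\otimes uv_\lambda)=\sum_{i=1}^k(-1)^{i-1}\xi_1\cdots\widehat{\xi_i}\cdots\xi_k\otimes[y,\xi_i]uv_\lambda+\xi'\otimes uv_\lambda,$$
where $\xi'\in\Lambda^{k-1}$ depends only on $y$ and $\xi$. Apply the first paragraph to these two formulas. ∎

Let $Z(k,\gamma)$ be the space of $\sigma\in\Lambda^k\otimes\mathbb C[\mathfrak n]$ of weight $-\gamma$ that are killed by all $x^\sharp$, for $x\in\mathfrak n\cup\mathfrak g_1$. It is graded by order. Let $\rho^\vee\in\mathfrak h$ be the half-sum of the positive coroots of $\mathfrak g_0$, so that $[\rho^\vee,e]=e$.

**Lemma 3.2.** *Evaluation at $e$ embeds $Z(k,\gamma)$ into $I_k$. If $\sigma\in Z(k,\gamma)$ is homogeneous of order $d$, then*
$$\rho^\vee\cdot\sigma(e)=(d-\gamma(\rho^\vee))\,\sigma(e).\tag{3.1}$$

*Proof.* Extend $\gamma$ by zero on $\mathfrak n$. For $\sigma\in Z(k,\gamma)$ and $x\in\mathfrak b_0$ we have
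$$d\sigma_p([x,p])=x\cdot\sigma(p)+\gamma(x)\sigma(p).\tag{3.2}$$
Along each curve $\exp(t\operatorname{ad}x)p$, this is a homogeneous linear differential equation for $\sigma$. So the zero set of $\sigma$ is stable under the adjoint Borel group. The orbit of $e$ is dense in $\mathfrak n$, since $[\mathfrak b_0,e]=\mathfrak n$ [Ko]. Hence $\sigma(e)=0$ implies $\sigma=0$.

By (3.2), $\mathfrak n^e$ kills $\sigma(e)$. All the contractions $\iota_{y,e}$ kill it too, and their joint kernel is $\Lambda R$. Thus $\sigma(e)\in I_k$. Finally, (3.1) follows from (3.2) with $x=\rho^\vee$ and $p=e$, by Euler's identity. ∎

*Proof of the bound in Theorem C.* Filter $\operatorname{Hom}^k(\Delta(\mu),\Delta(\lambda))$ by order. By Lemma 3.1, taking leading terms embeds the associated graded space into $Z(k,\lambda-\mu)$. Apply Lemma 3.2. ∎

## 4. The Hom spaces

### 4.1. The periplectic case

For $\mathfrak{pe}(n)$ we have $\mathfrak g_0=\mathfrak{gl}(n)$, and we use the trace form. The spaces $\mathfrak g_1$ and $\mathfrak g_{-1}$ consist of symmetric matrices $B$ and skew-symmetric matrices $C$, with $[B,C]=BC$.

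If $C\in R$, then $\operatorname{tr}(BCe)=0$ for all symmetric $B$. So $Ce$ is skew-symmetric, which means $Ce=e^tC$. Let $v$ be a cyclic vector for $e$. Then $(e^iv)^tC\,e^jv=v^tCe^{i+j}v$ is symmetric in $i,j$. It is also skew-symmetric, so $C=0$.

Hence $R=0$. By Theorem C all homomorphisms have degree $0$, which proves the last sentence of Theorem A.

### 4.2. Uniqueness

From here to the end of Section 6, $\mathfrak g$ is $\mathfrak{gl}(m|n)$ or $\mathfrak{osp}(2|2n)$. We use the supertrace form. It is invariant and pairs $\mathfrak g_1$ perfectly with $\mathfrak g_{-1}$, so $R$ is the kernel of $\operatorname{ad}e$ on $\mathfrak g_{-1}$.

For $\mathfrak{osp}(2|2n)$, the space $\mathfrak g_{-1}$ is the natural $\mathfrak{sp}(2n)$-module, on which $e$ has a single Jordan block. So $R$ is spanned by a highest weight vector $z_1$. Put $s=1$.

For $\mathfrak{gl}(m|n)$, write $\mathfrak g_{-1}=\operatorname{Hom}(U,V)=U^*\otimes V$, with $U=\mathbb C^m$ and $V=\mathbb C^n$, and write $e=(e_U,e_V)$. Choose weight bases $u_p$ of $U^*$ and $v_q$ of $V$ with $u_pe_U=u_{p-1}$ and $e_Vv_q=v_{q-1}$, where $u_0=v_0=0$. The space $R$ consists of the intertwiners of two Jordan blocks. It has dimension $s=\min(m,n)$ and basis
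$$z_r=\sum_{p+q=r+1}u_p\otimes v_q\qquad(1\le r\le s).$$

In both cases put $\omega_k=z_1\wedge\dots\wedge z_k$ for $0\le k\le s$.

**Lemma 4.1.** *We have $I_k\subseteq\mathbb C\omega_k$ for $k\le s$, and $I_k=0$ for $k>s$.*

*Proof.* Only the case of $\mathfrak{gl}(m|n)$ with $1\le k\le s$ needs an argument. Identify $R$ with $\mathbb C[t]/(t^s)$ by $z_r\mapsto t^{s-r}$. Then $\Lambda^kR$ is the antisymmetric part of
$$\mathbb C[t_1,\dots,t_k]/(t_1^s,\dots,t_k^s).$$
For $j\ge1$, the element $(0,e_V^j)\in\mathfrak n^e$ acts as multiplication by $t_1^j+\dots+t_k^j$. Let $J\subseteq\Lambda^kR$ be the joint kernel of these operators. It contains both $I_k$ and $\omega_k$, and it is killed by every symmetric polynomial without constant term.

Pair two truncated polynomials by taking the coefficient of $(t_1\cdots t_k)^{s-1}$ in their product. This pairing is non-degenerate and invariant under permutations. It is therefore non-degenerate on the antisymmetric part.

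Every antisymmetric polynomial is a symmetric polynomial times the Vandermonde determinant. So an element of $J$ is determined by its pairing with the Vandermonde determinant, and $\dim J\le1$. ∎

The grading of $\mathfrak g$ is given by an element of $\mathfrak h$, so $\lambda-\mu$ determines the degree of a homomorphism. Theorem C and Lemma 4.1 now give **Theorem A(1)**.

### 4.3. Necessity of the criterion

Let $w\in\Delta(\lambda)$ be a non-zero singular vector of weight $\mu$ and degree $k$. By Lemmas 3.2 and 4.1, $k\le s$, and we may scale $w$ so that its leading term takes the value $\omega_k$ at $e$.

If $E$ is a finite-dimensional semisimple $\mathfrak g_0$-module, then $E\otimes M(\lambda)$ has a filtration with quotients $M(\lambda+\eta)$, where $\eta$ runs over the weights of $E$ [Hu, §3.6]. Hence
$$\operatorname{Hom}_{\mathfrak g_0}(M(\mu),E\otimes M(\lambda))\neq0\ \Longrightarrow\ \mu\uparrow\lambda+\eta\ \text{ for some weight $\eta$ of }E.\tag{4.1}$$

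*The case $\mathfrak{osp}(2|2n)$.* If $k=0$, take $S=\varnothing$. If $k=1$, then (4.1) gives $\mu\uparrow\lambda-\alpha$ for an odd positive root $\alpha$. The Casimir element and the Weyl invariance of $\rho_1$ give
$$(\lambda+\rho,\lambda+\rho)=(\mu+\rho,\mu+\rho)=(\lambda+\rho-\alpha,\lambda+\rho-\alpha).$$
So $(\lambda+\rho,\alpha)=0$, and we take $S=\{\alpha\}$.

*The case $\mathfrak{gl}(m|n)$.* The identity of $U^*\otimes V$ extends to $\mathfrak g_0$-equivariant algebra homomorphisms
$$\pi:\Lambda\to\Lambda U^*\otimes\operatorname{Sym}V,\qquad \pi':\Lambda\to\operatorname{Sym}U^*\otimes\Lambda V.$$
The formula for $z_r$ gives, by induction on $k$,
$$\pi(\omega_k)=(u_1\wedge\dots\wedge u_k)\otimes v_1^k,\qquad \pi'(\omega_k)=u_1^k\otimes(v_1\wedge\dots\wedge v_k).$$
Both are non-zero. So $(\pi\otimes1)w$ and $(\pi'\otimes1)w$ are non-zero $\mathfrak g_0$-singular vectors of weight $\mu$.

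The relation $\uparrow$ for $\mathfrak{gl}(m)\oplus\mathfrak{gl}(n)$ is the product of the relations for the two summands. Apply (4.1) to $\Lambda^kU^*\otimes\operatorname{Sym}^kV$ and keep the $\mathfrak{gl}(m)$-component. Apply it to $\operatorname{Sym}^kU^*\otimes\Lambda^kV$ and keep the $\mathfrak{gl}(n)$-component. We obtain $k$-element index sets $I,J$ with
$$\mu\uparrow\nu:=\lambda-\sum_{i\in I}\varepsilon_i+\sum_{j\in J}\delta_j .$$

For every $r\ge1$, some central element of $U(\mathfrak g)$ acts on each $\Delta(\lambda)$ by $p_r(\lambda)=\sum_i a_i^r-\sum_j b_j^r$. This is part of the Harish-Chandra theorem for $\mathfrak{gl}(m|n)$; see [CW, §2.2] or [BG, §2.4]. Thus $p_r(\lambda)=p_r(\mu)=p_r(\nu)$, that is,
$$\sum_{i\in I}\bigl(a_i^r-(a_i-1)^r\bigr)=\sum_{j\in J}\bigl(b_j^r-(b_j-1)^r\bigr).$$
The polynomials $x^r-(x-1)^r$ span $\mathbb C[x]$. So $\{a_i\}_{i\in I}=\{b_j\}_{j\in J}$ as multisets. Matching equal entries gives an orthogonal set $S$ with $\lambda\in H_S$ and $\nu=\lambda-\Sigma S$.

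### 4.4. Sufficiency of the criterion

Fix an orthogonal set $S$. Call $\lambda\in H_S$ *$S$-generic* if

- $\langle\lambda+\rho,\gamma^\vee\rangle\notin\mathbb Z$ for all even roots $\gamma$, and
- $(\lambda+\rho,\alpha)\notin\mathbb Z$ for all odd positive roots $\alpha\notin S$.

The set $S$ is linearly independent, and the only roots in its span are those of $\pm S$. So each of these functions is non-constant on $H_S$. The $S$-generic weights therefore form the complement of countably many affine hyperplanes in $H_S$. In particular, they are not contained in any countable union of proper Zariski closed subsets. They are also stable under translation by $\mathbb ZS$.

**Lemma 4.2.** *If $\lambda$ is $S$-generic, then the socle of $\Delta(\lambda)$ is $L(\lambda-\Sigma S)$.*

*Proof.* Every non-zero submodule contains a non-zero vector killed by $\mathfrak g_{-1}$, so it meets $\Lambda^D\otimes M(\lambda)$. This $\mathfrak g_0$-module is simple by genericity. Hence it generates the unique simple submodule $L$ of $\Delta(\lambda)$.

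For the Borel subalgebra $\mathfrak b_0+\mathfrak g_{-1}$, the highest weight of $L$ is $\lambda-2\rho_1$ and the Weyl vector is $\rho_0+\rho_1$. Their sum, the *shifted highest weight*, is $\lambda+\rho$.

We use odd reflections [CW, §§1.3–1.4]. There is a chain of them from $\mathfrak b_0+\mathfrak g_{-1}$ to $\mathfrak b$ in which each root $-\alpha$ of $\mathfrak g_{-1}$ is reflected exactly once. The reflection in $-\alpha$ preserves the shifted highest weight $\nu$ of a simple module if $(\nu,\alpha)\ne0$, and replaces it by $\nu-\alpha$ otherwise.

Inductively, the shifted highest weight of $L$ at each stage is $\lambda+\rho-\Sigma T$ with $T\subseteq S$. By genericity, such a weight is orthogonal to $\alpha$ exactly when $\alpha\in S$. So the final shifted highest weight is $\lambda+\rho-\Sigma S$. ∎

The singular vectors of weight $\lambda-\Sigma S$ form the kernel of a matrix that depends polynomially on $\lambda$. By Lemma 4.2 this kernel is non-zero on a Zariski dense subset of $H_S$, hence on all of $H_S$.

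If $\mu\uparrow\lambda-\Sigma S$, then $\Delta(\mu)$ embeds in $\Delta(\lambda-\Sigma S)$. By (R2), a non-zero map $\Delta(\lambda-\Sigma S)\to\Delta(\lambda)$ stays non-zero on $\Delta(\mu)$. It has degree $|S|$. This proves **Theorem A(2)**.

*Remark.* Verma supermodules over $\mathfrak{sl}(m|n)$, $\mathfrak{psl}(n|n)$ and $[\mathfrak{pe}(n),\mathfrak{pe}(n)]$ arise by restriction from $\mathfrak{gl}(m|n)$ or $\mathfrak{pe}(n)$, and have the same $(\mathfrak n+\mathfrak g_1)$-invariants. So Theorem A determines their Hom spaces too: fix an extension of $\lambda$ and sum over the extensions of $\mu$.

## 5. The rank of the image

Let $S$ be an orthogonal set with $|S|=k$. By Section 4, $Z(k,\Sigma S)$ is one-dimensional. It is spanned by a homogeneous element $\sigma_S$ with $\sigma_S(e)=\omega_k$.

Let $-\beta$ be the highest weight of $\mathfrak g_{-1}$. The $\rho^\vee$-eigenvalue of $z_r$ is $-\beta(\rho^\vee)-(r-1)$. By (3.1), the order of $\sigma_S$ is
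$$d(S)=\sum_{\alpha\in S}(\alpha-\beta)(\rho^\vee)-\binom k2.\tag{5.1}$$

For $\lambda\in H_S$, let $\theta_S(\lambda)\in U(\mathfrak g_{-1}\oplus\mathfrak n^-)$ be the unique element of weight $-\Sigma S$ with leading term $\sigma_S$ such that $\theta_S(\lambda)v_\lambda$ is singular. Let $f_S^\lambda:\Delta(\lambda-\Sigma S)\to\Delta(\lambda)$ be the corresponding map.

**Lemma 5.1.** *The component $w_j$ of order $j$ of $\theta_S(\lambda)$ is polynomial in $\lambda\in H_S$, of degree at most $d(S)-j$.*

*Proof.* We use descending induction on $j$. The case $j\ge d(S)$ is clear. Let $x$ run through bases of $\mathfrak n$ and $\mathfrak g_1$. Lemma 3.1 gives
$$x^\sharp w_j=-\sum_{r\ge1}x_r(\lambda)w_{j+r}.$$
By induction the right side has degree at most $d(S)-j$ in $\lambda$. For $j<d(S)$, the linear map $w_j\mapsto(x^\sharp w_j)_x$ is injective, because $Z(k,\Sigma S)$ has no component of order $j$. This map does not depend on $\lambda$, so we may apply a fixed left inverse. ∎

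*Proof of Theorem A(3).* Every non-zero homomorphism is a multiple of the restriction of some $f_S^\lambda$ to a submodule of full rank. So it suffices to show that $\operatorname{rk}\operatorname{im}f_S^\lambda=2^{D-k}$.

*Lower bound.* Extend $z_1,\dots,z_k$ to a basis of $\mathfrak g_{-1}$. Let $\xi$ run through the $2^{D-k}$ exterior monomials in the added vectors. The elements $\xi\wedge\omega_k$ are linearly independent, so the maps $\xi\wedge\sigma_S$ are linearly independent over $\mathbb C[\mathfrak n]$.

These maps are the leading terms of the vectors $\xi\theta_S(\lambda)v_\lambda$. On leading terms, $A$ acts through multiplication by $\operatorname{gr}A=\mathbb C[\mathfrak n]$. So these vectors are linearly independent over $A$, and the rank is at least $2^{D-k}$.

*Generic weights.* If $\lambda$ is $S$-generic, then $\operatorname{im}f_S^\lambda=L(\lambda-\Sigma S)$ by Lemma 4.2 and uniqueness. Translating by $\Sigma S$, we get $\operatorname{rk}L(\nu)\ge2^{D-k}$ for every $S$-generic $\nu$.

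By Theorem A(2), the $2^k$ distinct modules $L(\lambda-\Sigma T)$ with $T\subseteq S$ are composition factors of $\Delta(\lambda)$. Since $\operatorname{rk}\Delta(\lambda)=2^D$, we conclude:

**(G)** *For $S$-generic $\lambda$, the composition factors of $\Delta(\lambda)$ of positive rank are exactly the $L(\lambda-\Sigma T)$ with $T\subseteq S$. Each occurs once and has rank $2^{D-|S|}$.*

In particular, the rank formula holds for $S$-generic $\lambda$.

*Upper bound.* The image of $f_S^\lambda$ is generated over $A$ by the vectors $\xi\theta_S(\lambda)v_\lambda$, where now $\xi$ runs through a basis of $\Lambda$. If the rank at $\lambda_0$ is $r$, choose $r$ of these generators that are independent over $A$ at $\lambda_0$.

Fix $l$, and consider the condition that the chosen generators satisfy no non-trivial relation with coefficients in $U_l(\mathfrak n^-)$. By Lemma 5.1, it defines a non-empty Zariski open subset of $H_S$. Some $S$-generic weight lies in all of these countably many open sets. Hence $r\le2^{D-k}$. ∎

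## 6. Composition

For $\mathfrak{osp}(2|2n)$, Theorem B follows at once. There are no maps of degree $2$, and composing with a non-zero map of degree $0$ preserves non-vanishing, by injectivity or by (R2). From now on let $\mathfrak g=\mathfrak{gl}(m|n)$.

**Lemma 6.1.** *For $i=1,2$, let $\Delta(\nu_i)\xrightarrow{g_i}\Delta(\mu_i)\xrightarrow{f_i}\Delta(\lambda)$ be non-zero maps, with $\mu_1\sim\mu_2$ and $\nu_1\sim\nu_2$. Then $f_1g_1=0$ if and only if $f_2g_2=0$.*

*Proof.* We have inclusions $\Delta(\underline\mu)\subseteq\Delta(\mu_i)\subseteq\Delta(\overline\mu)$ and $\Delta(\underline\nu)\subseteq\Delta(\nu_i)$, where $\underline\mu,\overline\mu,\underline\nu$ do not depend on $i$.

By (R2) and Theorem A(1), we may rescale so that $f_1=f_2$ on $\Delta(\underline\mu)$, and so that $g_1=g_2$ as maps $\Delta(\underline\nu)\to\Delta(\overline\mu)$. By (R2), $f_1=f_2$ on $\Delta(\mu_1)\cap\Delta(\mu_2)$. This intersection contains $g_1(\Delta(\underline\nu))$. So $f_1g_1=f_2g_2$ on $\Delta(\underline\nu)$, and (R2) finishes the proof. ∎

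Suppose that $T=S\cup S'$ is an orthogonal set. For $\lambda\in H_T$ put
$$\Pi_{S,S'}(\lambda)=\theta_{S'}(\lambda-\Sigma S)\,\theta_S(\lambda).$$
This element represents the composite $f_S^\lambda f_{S'}^{\lambda-\Sigma S}$. It is polynomial in $\lambda$ by Lemma 5.1.

**Step 1: if $S\cap S'\neq\varnothing$, then $\Pi_{S,S'}=0$.**

Let $\lambda$ be $T$-generic. By Theorem A(2), every singular weight of $\Delta(\lambda)$ is $\lambda-\Sigma T'$ for some $T'\subseteq T$. Since $T$ is linearly independent, $\lambda-\Sigma S-\Sigma S'$ is not of this form. So $\Pi_{S,S'}$ vanishes at all $T$-generic weights, and hence identically.

**Step 2: reduction of an arbitrary composite to some $\Pi_{S,S'}$.**

Let $f,g$ be as in Theorem B. Choose $S$ for $f$ as in Theorem A(2), and put $\mu'=\lambda-\Sigma S$, so that $\mu'\sim\mu$. The multiset $C(g)$ is contained both in the $a$-entries and in the $b$-entries of $\mu'$.

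We choose a set $S'$ of disjoint pairs of equal entries of $\mu'$, with values $C(g)$, as follows. For each value $c$, first use as many as are needed and available of the roots $\alpha\in S$ with $c_\alpha(\lambda)=c+1$. If these do not suffice, use pairs of entries equal to $c$ in positions not touched by $S$. Then $S\cup S'$ is orthogonal, $\lambda\in H_{S\cup S'}$, and
$$S\cap S'\ne\varnothing\iff c-1\in C(g)\text{ for some }c\in C(f).\tag{6.1}$$

The weights $\nu$ and $\mu'-\Sigma S'$ have the same multiset of $a$-entries and the same multiset of $b$-entries. Their corresponding entries differ by integers. So $\nu\sim\mu'-\Sigma S'$, and Lemma 6.1 gives
$$fg=0\iff\Pi_{S,S'}(\lambda)=0.\tag{6.2}$$
Together with Step 1, this proves the "if" half of Theorem B.

**Step 3: a product formula.**

**Proposition 6.2.** *Let $T=S\sqcup S'$ be an orthogonal set. There is a constant $\kappa\neq0$ such that, for all $\lambda\in H_T$,*
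$$\theta_{S'}(\lambda-\Sigma S)\,\theta_S(\lambda)=\kappa\prod_{\alpha\in S,\ \alpha'\in S'}\bigl(c_\alpha(\lambda)-c_{\alpha'}(\lambda)-1\bigr)\cdot\theta_T(\lambda).$$

*Proof.* Put $k=|S|$ and $k'=|S'|$. By Theorem A(1), $\Pi_{S,S'}(\lambda)=\varphi(\lambda)\theta_T(\lambda)$ for a scalar $\varphi(\lambda)$.

Compare the components of order $d(T)$. A product of components of orders $j$ and $j'$ has order at most $j+j'$, so it contributes only if $j+j'\ge d(T)$. By Lemma 5.1 and (5.1), $\varphi$ is therefore a polynomial with
$$\deg\varphi\le d(S)+d(S')-d(T)=kk'.$$

By the half of Theorem B already proved, $\varphi$ vanishes on each hyperplane $c_\alpha-c_{\alpha'}=1$. These $kk'$ hyperplanes are distinct, because the $c_\alpha$ with $\alpha\in T$ are part of an affine coordinate system on $H_T$. This gives the formula for some constant $\kappa$.

It remains to show that $\kappa\ne0$. Let $\lambda$ be $T$-generic. A composition factor of $\operatorname{im}f_S^\lambda$ occurs in both $\Delta(\lambda)$ and $\Delta(\lambda-\Sigma S)$. If it has positive rank, then by (G) it is $L(\lambda-\Sigma T')$ with $S\subseteq T'\subseteq T$.

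There are $2^{k'}$ such modules. Each has rank $2^{D-k-k'}$ and occurs at most once. The image has rank $2^{D-k}$, so all of them occur. In particular $L(\lambda-\Sigma T)$ occurs in the image.

This factor has multiplicity one in $\Delta(\lambda-\Sigma S)$, so it does not occur in $\ker f_S^\lambda$. But it is a quotient of $\operatorname{im}f_{S'}^{\lambda-\Sigma S}$. Hence the composite is non-zero. ∎

Suppose now that no $c\in C(f)$ has $c-1\in C(g)$. By (6.1), the sets $S,S'$ of Step 2 are disjoint. Their contents at $\lambda$ are $C(f)$ and $C(g)$, so every factor in Proposition 6.2 is non-zero. By (6.2), $fg\neq0$. This proves **Theorem B**. ∎

## 7. Failure of uniqueness

In this section $\mathfrak g$ is $\mathfrak{gl}(m|n)$ or $\mathfrak{osp}(4|4)$, and $\mathfrak b$ is any Borel subalgebra with the standard even part. Write $\rho_{\mathfrak b}$ for its Weyl vector, $\mathfrak n_{\mathfrak b}^-$ for the opposite nilradical, and $\Delta^{\mathfrak b}(\lambda)$ for its Verma supermodules. Let $e_\alpha,f_\alpha$ be root vectors of weights $\alpha,-\alpha$. Rank is taken over the enveloping algebra of the even part of $\mathfrak n_{\mathfrak b}^-$, and (R1) and (R2) still hold.

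Put $\Delta^{\mathfrak b}[\nu]=\Delta^{\mathfrak b}(\nu-\rho_{\mathfrak b})$. We use two standard facts.

**(E)** If $\gamma$ is an even simple root of $\mathfrak b$ and $r=\langle\nu,\gamma^\vee\rangle\in\mathbb Z_{>0}$, then $f_\gamma^r$ defines an embedding $\Delta^{\mathfrak b}[s_\gamma\nu]\hookrightarrow\Delta^{\mathfrak b}[\nu]$.

**(O)** If $\mathfrak b'$ is the odd reflection of $\mathfrak b$ in an isotropic simple root $\alpha$, and $(\nu,\alpha)\neq0$, then $\Delta^{\mathfrak b}[\nu]\cong\Delta^{\mathfrak b'}[\nu]$.

They follow by parabolic induction from $\mathfrak{sl}(2)$ and $\mathfrak{gl}(1|1)$, respectively.

**Lemma 7.1.** *Let $\alpha,\alpha'$ be isotropic simple roots of $\mathfrak b$ with $(\alpha,\alpha')\ne0$, so that $\gamma=\alpha+\alpha'$ is an even root. Suppose $(\lambda,\alpha)=(\lambda,\alpha')=0$. Let $N_\alpha,N_{\alpha'}\subseteq\Delta^{\mathfrak b}(\lambda)$ be the submodules generated by $f_\alpha v_\lambda$ and $f_{\alpha'}v_\lambda$.*

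1. *$N_\alpha\cap N_{\alpha'}=0$.*
2. *If $w$ has weight $\mu$, $e_\gamma w=0$ and $\langle\mu,\gamma^\vee\rangle<0$, then $w\in N_\alpha\oplus N_{\alpha'}$.*

*Proof.* (1) The two generators are singular, so $N_\alpha=U(\mathfrak n_{\mathfrak b}^-)f_\alpha v_\lambda$, and likewise for $\alpha'$.

Put $f_\gamma=[f_\alpha,f_{\alpha'}]$. Let $H$ be the enveloping algebra of the span of $f_\alpha,f_{\alpha'},f_\gamma$. In $H$ we have $f_\alpha^2=f_{\alpha'}^2=0$, and $f_\gamma$ is central. By PBW, $H$ is free over $\mathbb C[f_\gamma]$ on $1,f_\alpha,f_{\alpha'},f_\alpha f_{\alpha'}$. Over $\mathbb C[f_\gamma]$,
$$Hf_\alpha=\operatorname{span}\{f_\alpha,\ f_\gamma-f_\alpha f_{\alpha'}\},\qquad Hf_{\alpha'}=\operatorname{span}\{f_{\alpha'},\ f_\alpha f_{\alpha'}\}.$$
So $Hf_\alpha\cap Hf_{\alpha'}=0$. Since $U(\mathfrak n_{\mathfrak b}^-)$ is a free right $H$-module, (1) follows.

(2) The element $f_\gamma$ is ad-nilpotent and kills the generator of $\Delta^{\mathfrak b}(\lambda)/(N_\alpha\oplus N_{\alpha'})$. So it acts locally nilpotently on this quotient. By $\mathfrak{sl}(2)$ theory, the quotient has no non-zero vector of negative $\gamma^\vee$-weight killed by $e_\gamma$. ∎

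### 7.1. The algebra $\mathfrak{gl}(4r|r)$

Take $\mathfrak{gl}(4|1)$ with simple roots
$$\varepsilon_1-\varepsilon_2,\qquad \alpha=\varepsilon_2-\delta,\qquad \alpha'=\delta-\varepsilon_3,\qquad \varepsilon_3-\varepsilon_4 .$$
Then $\rho_{\mathfrak b}=\varepsilon_1-\varepsilon_4$. There are embeddings
$$\Delta^{\mathfrak b}[\varepsilon_3-\varepsilon_2]\hookrightarrow\Delta^{\mathfrak b}[\varepsilon_2-\varepsilon_3]\hookrightarrow\Delta^{\mathfrak b}[\varepsilon_2-\varepsilon_4]\hookrightarrow\Delta^{\mathfrak b}[\varepsilon_1-\varepsilon_4]=\Delta^{\mathfrak b}(0).$$
The last two come from (E). For the first, apply (O) at $\alpha$ to both modules. This makes $\varepsilon_2-\varepsilon_3$ simple, and then (E) applies.

The composite gives a singular vector $w\in\Delta^{\mathfrak b}(0)$ of weight $\mu=-\varepsilon_1-\varepsilon_2+\varepsilon_3+\varepsilon_4$. It generates a submodule of full rank. Since $\langle\mu,(\alpha+\alpha')^\vee\rangle=-2$, Lemma 7.1 gives $w=w_1+w_2$ with $w_1\in N_\alpha$ and $w_2\in N_{\alpha'}$.

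The sum of the two submodules is direct, so $w_1$ and $w_2$ are both singular of weight $\mu$. Both submodules have positive rank, so neither has full rank. Hence neither contains $w$, and $w_1,w_2$ are linearly independent.

For $\mathfrak{gl}(4r|r)$, concatenate $r$ copies of the ordering $\varepsilon\varepsilon\delta\varepsilon\varepsilon$. Then $\Delta^{\mathfrak b}(0)$ contains the Verma supermodule of highest weight $0$ over the Levi subalgebra $\mathfrak{gl}(4|1)^{\oplus r}$. The nilradical of the corresponding parabolic subalgebra kills this subspace. The tensor products $w_{i_1}\otimes\dots\otimes w_{i_r}$ are therefore $2^r$ linearly independent singular vectors of the same weight.

### 7.2. The algebra $\mathfrak{osp}(4|4)$

The distinguished Borel subalgebra $\mathfrak b$ has simple roots
$$\delta_1-\delta_2,\qquad\beta=\delta_2-\varepsilon_1,\qquad\varepsilon_1-\varepsilon_2,\qquad\varepsilon_1+\varepsilon_2,$$
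and $\rho_{\mathfrak b}=-\beta$. Its odd reflection $\mathfrak b'$ in $\beta$ has simple roots
$$\delta_1-\varepsilon_1,\qquad\alpha_1=-\beta,\qquad\alpha_2=\delta_2-\varepsilon_2,\qquad\alpha_3=\delta_2+\varepsilon_2 .$$
The roots $\alpha_1,\alpha_2,\alpha_3$ are isotropic and pairwise non-orthogonal, and $\alpha_2+\alpha_3=2\delta_2$.

Put $\lambda=2\delta_1+\beta$ and $\mu=-2\delta_2+\beta$. There are embeddings
$$\Delta^{\mathfrak b}(\mu)=\Delta^{\mathfrak b}[-2\delta_2]\hookrightarrow\Delta^{\mathfrak b}[2\delta_2]\hookrightarrow\Delta^{\mathfrak b}[2\delta_1]=\Delta^{\mathfrak b}(\lambda).$$
The second comes from (E). For the first, apply (O) at $\beta$ and then at $\alpha_2$; neither root is orthogonal to $\delta_2$. This makes $2\delta_2$ simple, and then (E) applies. Let $w\in\Delta^{\mathfrak b}(\lambda)$ be the resulting singular vector of weight $\mu$.

Let $N=\Delta^{\mathfrak b'}(2\delta_1)$, with generator $v'$. The weight $2\delta_1$ is orthogonal to each $\alpha_i$. By Lemma 7.1(1), the three submodules $N_i=N_{\alpha_i}$ of $N$ have pairwise zero intersection.

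Consider the maps
$$q:\Delta^{\mathfrak b}(\lambda)\to N,\quad v_\lambda\mapsto e_\beta v',\qquad\qquad j:N\to\Delta^{\mathfrak b}(\lambda),\quad v'\mapsto f_\beta v_\lambda .$$
They are induced from maps between the two-dimensional $(\mathfrak b+\mathfrak b')$-modules with bases $v_\lambda,f_\beta v_\lambda$ and $v',e_\beta v'$. Since $(\lambda,\beta)=0$, we have $e_\beta f_\beta v_\lambda=0$ and $f_\beta e_\beta v'=0$. By exactness of induction,
$$\operatorname{im}q=N_1=\ker j,\qquad qj=0 .$$

By (R2), $q(w)\neq0$. This vector lies in $N_1$ and is $\mathfrak b$-singular of weight $\mu$, with $\langle\mu,(2\delta_2)^\vee\rangle=-1$. By Lemma 7.1(2), $q(w)=w_2+w_3$ with $w_2\in N_2$ and $w_3\in N_3$. Both summands are $\mathfrak b$-singular of weight $\mu$.

Since $N_1\cap N_3=0$, we have $w_2\ne0$. Since $N_1\cap N_2=0$, we have $w':=j(w_2)\neq0$. Thus $w'$ is a non-zero singular vector of weight $\mu$ in $\Delta^{\mathfrak b}(\lambda)$. It satisfies $q(w')=0$, whereas $q(w)\ne0$. So $w$ and $w'$ are linearly independent:
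$$\dim\operatorname{Hom}\bigl(\Delta^{\mathfrak b}(-\delta_2-\varepsilon_1),\ \Delta^{\mathfrak b}(2\delta_1+\delta_2-\varepsilon_1)\bigr)\ge2 .$$
This completes the proof of **Theorem D**. ∎
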